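\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib,paralist,tikz,times}
\usetikzlibrary{arrows}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\IM}{\mathrm{IM}}
\DeclareMathOperator{\an}{an}
\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator{\fam}{fam}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\dep}{dep}
\newcommand{\oto}{\leftrightarrow}
\newcommand{\sto}{\mathrel{{\ast\mkern-11mu\to}}}
\newcommand{\cto}{\mathrel{{\circ\mkern-8mu\to}}}
\newcommand{\ctc}{\mathrel{{\circ\mkern-8mu\relbar\mkern-8mu\circ}}}
\newcommand{\cts}{\mathrel{{\circ\mkern-8mu\relbar\mkern-9mu\relbar\mkern-11mu\ast}}}

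\title{Identifiable Causal Relations in the presence of Cycles:\\ Complete Criteria and Their Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Constraint-based causal discovery seeks the causal relations shared by all models that explain the observed conditional independences. We study which relations these are, and how hard they are to find, when feedback and latent confounders are possible. Under $\sigma$-faithfulness, and already for acyclic models, we refute the criterion conjectured by Zhang in 2006 and prove the correct one: the identifiable causes of any set of variables form its convex hull in the partial ancestral graph, which can be computed in cubic time. Linear and discrete feedback systems call for $d$-faithfulness instead. There, an efficient complete algorithm has been missing since Richardson introduced CCD in 1996. We prove that none exists unless $\mathrm{P}=\mathrm{NP}$. Deciding whether one arrowhead is identifiable is coNP-complete even without confounders and with a single feedback component of five variables. Finally, we give a sound and complete algorithm that takes polynomial time for causally sufficient systems of bounded degree whose feedback components have bounded size. Dropping any one of these three restrictions makes the problem coNP-hard.
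\end{abstract}

\section{INTRODUCTION}

Conditional independences rarely determine a causal graph, but they can determine some of its features. The most basic feature is whether one variable is a (possibly indirect) cause of another. Ideally, a causal discovery algorithm would report exactly those relations and non-relations that hold in every graph compatible with the independences, and would do so without ruling out latent confounders or feedback.

For acyclic systems, the Fast Causal Inference (FCI) algorithm \citep{SMR1999} finds every identifiable edge mark of the partial ancestral graph (PAG) \citep{Zhang2008}. \citet{MC2020} proved that this remains true for simple structural causal models (SCMs) with cycles, provided that they are $\sigma$-faithful. Their work leaves two questions unanswered.

The first concerns what the PAG implies about variables that are not adjacent. Identifiable non-causes are easy to read off. For identifiable causes, \citet{Zhang2006} conjectured a criterion. \citet{Roumpelaki2016} proved it sound and claimed that it is complete, but \citet{MC2020} pointed out a gap in the completeness proof. The problem has been solved for acyclic graphs without latent variables \citep{Fang2022}. With latent variables, \citet{Wang2022} characterized the combinations of edge marks that can occur at a single node, and \citet{Li2025} proposed local tests for causal relations.

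The second question concerns $\sigma$-faithfulness itself. Linear and discrete simple SCMs satisfy the $d$-separation Markov property, which generally entails more independences than $\sigma$-separation does \citep{FM2017,Bongers2021}. The CCD algorithm of \citet{Richardson1996a} handles this case under causal sufficiency. Its variant NL-CCD \citep{Richardson1996c} requires only the $\sigma$-separation Markov property and $d$-faithfulness, and CCI \citep{Strobl2019} allows for latent variables. These algorithms are sound, whereas completeness has been obtained only by searching over all graphs with a constraint solver \citep{Hyttinen2013}. \citet{CM2023} single out a sound and complete counterpart of FCI as the outstanding goal.

In this work, we answer both questions. In Section~\ref{sec:sigma} we characterize the sets that are ancestral in some member of a $\sigma$-Markov equivalence class. It follows that the identifiable causes of a set of variables form its convex hull in the PAG, and that a single member of the class has no further causes of that set. Zhang's criterion misses some of these causes, already in an acyclic example with six variables.

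In Section~\ref{sec:hard} we show that completeness is intractable under $d$-faithfulness. The obstacle is not the search for independences, since the hardness persists when the true graph is given. In Section~\ref{sec:algo} we decompose the $d$-Markov equivalence class of a directed graph into a product of local choices. This yields a sound and complete algorithm that takes polynomial time under three restrictions, none of which can be dropped. We assume throughout that there is no selection bias.

\section{PRELIMINARIES}

We use the terminology of \citet{MC2020}. Appendix~\ref{app} recalls the standard definitions and states the published facts (F1)--(F7) that our proofs use.

A \emph{directed mixed graph} (DMG) $\G$ on a set $V$ of $n$ nodes has directed and bidirected edges and may contain cycles. A \emph{directed graph} (DG) has no bidirected edges. We write $\an_\G(Y)$ for the ancestors of $Y$, including $Y$ itself, and call $A$ \emph{ancestral} if $\an_\G(A)=A$. Strongly connected components are called SCCs. The \emph{family} $\fam_\G(v)$ consists of $v$ and its parents. The \emph{outside parents} of a set are the parents of its members that do not belong to it.

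The sets of $d$-separations and $\sigma$-separations of $\G$ satisfy $\IM_\sigma(\G)\subseteq\IM_d(\G)$. Which graphs are compatible with an observed independence model $I$ depends on the Markov and faithfulness assumptions.

\begin{definition}
A DMG $\G'$ \emph{explains} $I$
\begin{compactitem}
\item in the \emph{$\sigma$-setting} if $\IM_\sigma(\G')=I$;
\item in the \emph{$d$-setting} if $\IM_d(\G')=I$;
\item in the \emph{mixed setting} if $\IM_\sigma(\G')\subseteq I\subseteq\IM_d(\G')$.
\end{compactitem}
Under \emph{causal sufficiency}, only DGs count as explanations. A node $x$ is an \emph{identifiable cause} of $Y\subseteq V$ if $x\in\an_{\G'}(Y)$ for every explanation $\G'$. It is an \emph{identifiable non-cause} of $Y$ if $x\notin\an_{\G'}(Y)$ for every explanation $\G'$.
\end{definition}

These are the settings of FCI, of CCD and CCI, and of NL-CCD, respectively. For adjacent nodes, identifiable causes and non-causes are the tails and arrowheads that a complete algorithm must output.

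A \emph{district} is a connected component of the bidirected edges, possibly a single node. Its \emph{bag} consists of its nodes and their parents. For an ancestral set $A$, the \emph{moral graph} $U_\G(A)$ is the undirected graph on $A$ that joins two nodes if they lie in a common bag of the subgraph induced on $A$. In a DG the bags are the families. Moral graphs grow with $A$, and $d$-separation is separation in a moral graph (F1). In particular,
\begin{equation}\label{eq:moral}
a,b\text{ are joined in }U_\G(A)\iff A\setminus\{a,b\}\text{ does not $d$-separate $a$ and $b$.}
\end{equation}

A \emph{clique extension} of an undirected graph adds a set of new nodes whose old neighbors together form a clique, and adds no edge between old nodes. It preserves all separations among the old nodes, since any detour through new nodes can be cut short.

\section{IDENTIFIABLE CAUSES UNDER $\sigma$-FAITHFULNESS}\label{sec:sigma}

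In this section, $I=\IM_\sigma(\G)$ for a DMG $\G$, and $\cP$ is the directed PAG (DPAG) that FCI outputs on input $I$. A \emph{member} of $\cP$ is a directed maximal ancestral graph (DMAG) with independence model $I$. Edges of the form $\ctc$ are called \emph{circle edges}.

\subsection{CONVEX SETS}

\begin{definition}
A walk in $\cP$ is \emph{straight} if for any three consecutive nodes $u,v,w$ on it, $u$ and $w$ are distinct and non-adjacent, and the two edges are not both into $v$. The ends of the walk may coincide. A set $A\subseteq V$ is \emph{convex} if
\begin{compactitem}
\item[\rm(C1)] $u\to v$ in $\cP$ and $v\in A$ imply $u\in A$;
\item[\rm(C2)] every straight walk with both ends in $A$ lies entirely in $A$.
\end{compactitem}
The smallest convex set containing $Y$ is denoted $\hull(Y)$.
\end{definition}

The hull exists because intersections of convex sets are convex. When $\cP$ has only circle edges, this is the monophonic convexity of chordal graphs \citep{Farber1986}.

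We will show that every convex set is ancestral in some member of $\cP$. The construction first orients the circle edges and then makes the remaining directed edges into the set bidirected. We begin with some known properties of circle edges \citep[compare the proof of Proposition 9 in][]{MC2020}.

\begin{lemma}\label{lem:circle}
If $b\ctc c$ in $\cP$ and $a$ is a third node, then {\rm(i)} $a\sto b$ iff $a\sto c$, and {\rm(ii)} $a\oto b$ iff $a\oto c$. Moreover, {\rm(iii)} adjacent nodes that are connected by a path of circle edges are joined by a circle edge.
\end{lemma}
\begin{proof}
Part (i) follows from (F4). For (ii), let $a\oto b$, so that $a\sto c$. If $a\cto c$, then (F4) applied to $b\oto a\cto c$ gives $b\sto c$, which is false. If $a\to c$, then (F4) applied to $a\to c\ctc b$ excludes $a\oto b$. For (iii), suppose that $u\sto v$. Applying (i) along the path from $v$ back to $u$ puts an arrowhead on the first edge of that path, a contradiction.
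\end{proof}

Fix a convex set $A$. For $d\notin A$, let
\[
\lambda(d)=\{a\in A: d\cts a\text{ in }\cP\}.
\]
By (C2), the nodes of $\lambda(d)$ are pairwise adjacent.

\begin{lemma}\label{lem:orient}
The circle edges can be oriented, without directed cycles or unshielded colliders among them, such that
\begin{compactenum}[\rm(i)]
\item none points from $V\setminus A$ into $A$;
\item if one is oriented as $d'\to d$ with $d,d'\notin A$, then $\lambda(d)\subseteq\lambda(d')$.
\end{compactenum}
\end{lemma}
\begin{proof}
We first observe that for $d,d'\notin A$,
\begin{equation}\label{eq:nonadj}
d\ctc d'\text{ and }a\in\lambda(d)\setminus\lambda(d')\implies a\text{ and }d'\text{ are non-adjacent.}
\end{equation}
Indeed, on an edge between $a$ and $d'$, the mark at $d'$ could not be a circle by assumption, nor a tail by (C1), nor an arrowhead by Lemma~\ref{lem:circle}(i).

The graph of circle edges is chordal (F5). We repeatedly pick a \emph{simplicial} node, i.e., one whose remaining neighbors form a clique, orient its remaining edges into it, and remove it. This creates no directed cycles or unshielded colliders. It suffices to show that, while nodes outside $A$ remain, there is a simplicial node $d\notin A$ with $\lambda(d)\subseteq\lambda(d')$ for all its remaining neighbors $d'\notin A$.

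Choose a remaining node outside $A$ whose set $\lambda$ has minimum size, and call that set $L$. Let $X$ be the connected component of this node in the graph of circle edges on the remaining nodes $d\notin A$ with $\lambda(d)=L$. Let $\partial X$ consist of the remaining nodes outside $X$ that have a circle edge to $X$. For each $b\in\partial X\setminus A$ we have $\lambda(b)\ne L$, so by minimality we can choose $a_b\in\lambda(b)\setminus L$.

Every such $b$ satisfies $L\subseteq\lambda(b)$. Otherwise, take $a\in L\setminus\lambda(b)$ and $d\in X$ with $d\ctc b$. By \eqref{eq:nonadj} the walk $a,d,b,a_b$ is straight, which violates (C2).

Next, any two nodes $b,b'\in\partial X$ are joined by a circle edge. Otherwise, take a shortest path of circle edges from $b$ to $b'$ with interior in $X$. It is straight by Lemma~\ref{lem:circle}(iii). Extend it by $a_b$ if $b\notin A$, and by $a_{b'}$ if $b'\notin A$. By \eqref{eq:nonadj} the result is a straight walk through $X$ with both ends in $A$, which again violates (C2).

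A chordal graph is complete or has two non-adjacent simplicial nodes \citep{Dirac1961}. Apply this to the graph of circle edges on $X\cup\partial X$. Since $\partial X$ is a clique, some $d\in X$ is simplicial there. All remaining neighbors of $d$ lie in $X\cup\partial X$, so $d$ has the required properties.
\end{proof}

Let $\M_0$ be obtained from $\cP$ by orienting the circle edges as in Lemma~\ref{lem:orient} and replacing each $\cto$ by $\to$. It is a member of $\cP$ by (F5). Call a directed edge $d\to a$ \emph{entering} if $d\notin A$ and $a\in A$. By (C1) and Lemma~\ref{lem:orient}(i), each entering edge of $\M_0$ appears in $\cP$ as $d\cto a$.

An \emph{obstruction} for $d\to a$ is a path $w,v_1,\dots,v_k,d$ with $k\ge0$ such that $w$ is distinct from and non-adjacent to $a$, and each $v_i$ is a collider on the path and a parent of $a$. If $k=0$, we require that the edge is into $d$.

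\begin{lemma}\label{lem:obstruction}
Let $\M$ be obtained from $\M_0$ by making some entering edges bidirected. Then no entering edge of $\M$ has an obstruction in $\M$.
\end{lemma}
\begin{proof}
The graph $\M$ has all non-circle marks of $\cP$, and it agrees with $\M_0$ in all marks at nodes of $A$. Take a shortest obstruction $w,v_1,\dots,v_k,d$ over all entering edges $d\to a$ of $\M$. Note that $a\in\lambda(d)$.

Suppose that $k=0$. If the arrowhead at $d$ is present in $\cP$, then $w$ and $a$ are adjacent by (F4). So this mark is a circle in $\cP$. If $w\in A$, then $w\in\lambda(d)$, and $w$ is adjacent to $a$. If $w\notin A$, then the edge is a circle edge oriented as $w\to d$, and $a\in\lambda(w)$ by Lemma~\ref{lem:orient}(ii). Each case contradicts the definition of an obstruction.

Now let $k\ge1$. Every $v_i$ lies in $A$, since otherwise an initial segment of the path would be a shorter obstruction for the entering edge $v_i\to a$. We claim that every $v_i$ is a collider on the path in $\cP$ as well.

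The edges $v_i\oto v_{i+1}$ are bidirected in $\M_0$, hence in $\cP$. By (C1) and Lemma~\ref{lem:orient}(i), the last edge appears in $\cP$ as $d\oto v_k$ or $d\cto v_k$. It remains to exclude $w\ctc v_1$. In that case $w\in A$ by Lemma~\ref{lem:orient}(i). If the second edge of the path is bidirected in $\cP$, then Lemma~\ref{lem:circle}(ii) lets us skip $v_1$, which gives a shorter obstruction. Otherwise $k=1$ and $d\cto v_1$. Lemma~\ref{lem:circle} and (C1) then give $d\cto w$. Thus $w\in\lambda(d)$, so $w$ is adjacent to $a$, a contradiction. This proves the claim.

Put $v_{k+1}=d$. We show by induction that $v_i\to a$ in $\cP$ for $1\le i\le k+1$. This edge is directed in $\M$, so we only need to exclude a circle at $v_i$. For $i=1$, this follows from (F4), because $w\sto v_1$ and $w$ is not adjacent to $a$. For $i>1$, the path $w,v_1,\dots,v_i,a$ is discriminating for $v_i$ in $\cP$, and (F3) applies. For $i=k+1$ we obtain $d\to a$ in $\cP$, which contradicts (C1).
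\end{proof}

\subsection{SOUNDNESS AND COMPLETENESS}

\begin{theorem}\label{thm:convex}
For $A\subseteq V$, the following are equivalent:
\begin{compactenum}[\rm(i)]
\item $A$ is ancestral in some DMG that is $\sigma$-Markov equivalent to $\G$;
\item $A$ is ancestral in some member of $\cP$;
\item $A$ is convex.
\end{compactenum}
\end{theorem}
\begin{proof}
Statement (i) implies (ii) by (F2), and the converse is immediate.

(ii) $\Rightarrow$ (iii): By (F3), every member contains the directed edges of $\cP$, and a straight walk has no colliders in any member. Each node on a walk without colliders is an ancestor of one of its ends.

(iii) $\Rightarrow$ (ii): Starting from $\M_0$, we make the entering edges bidirected one at a time. Suppose that the current graph $\M$ is a member that still has entering edges. Choose one, $d\to a$, whose ends are closest in a topological order of $\M$. We check the three conditions of (F6).

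There is no other directed path from $d$ to $a$, as it would contain an entering edge with closer ends. By Lemma~\ref{lem:obstruction}, each $w$ with $w\sto d$ is adjacent to $a$. Since $\M$ is ancestral, $w\to d$ then implies $w\to a$, while $w\oto d$ implies $w\to a$ or $w\oto a$. Finally, a discriminating path for $d$ that ends with $d,a$ would give an obstruction.

Hence replacing $d\to a$ by $d\oto a$ yields another member. When no entering edges are left, $A$ is ancestral.
\end{proof}

\begin{corollary}\label{cor:hull}
In the $\sigma$-setting, the identifiable causes of $Y\subseteq V$ are exactly the nodes of $\hull(Y)$, whether or not acyclicity is assumed. There is a single member $\M$ with $\an_\M(Y)=\hull(Y)$. The hull can be computed from $\cP$ in time $O(n^3)$.
\end{corollary}
\begin{proof}
For every explanation $\G'$, the set $\an_{\G'}(Y)$ is convex and therefore contains $\hull(Y)$. Equality holds for a member in which $\hull(Y)$ is ancestral.

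To compute the hull, start with $A=Y$ and apply the following rules exhaustively. Mark an ordered adjacent pair $(u,v)$ if $v\in A$, or if $u,v,w$ is straight for some marked pair $(v,w)$. Add $v$ to $A$ if $v\to w$ for some $w\in A$, or if $u,v,w$ is straight for some marked pairs $(v,u)$ and $(v,w)$. The marked pairs are the first steps of straight walks that end in $A$, so these rules implement (C1) and (C2). They have $O(n^3)$ instances, and forward chaining processes each in constant time.
\end{proof}

In words: all variables that individually need not cause $Y$ can fail to cause $Y$ simultaneously.

Non-causes require no new argument. If $\cP$ has no possibly directed path from $x$ to $y$, then $x$ is an identifiable non-cause of $y$ \citep[Proposition 5]{MC2020}. If it has one, then $x$ is an ancestor of $y$ in some member \citep[p.~137]{Zhang2006}.

\subsection{ZHANG'S CONJECTURE}

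The conjecture states that $x$ is an identifiable cause of $y\neq x$ if and only if $\cP$ contains either a directed path from $x$ to $y$, or two uncovered possibly directed paths from $x$ to $y$ whose second nodes are distinct and non-adjacent \citep[see][Proposition 4]{MC2020}.

\begin{figure}[ht]\centering
\begin{tikzpicture}[v/.style={circle,draw,thick,minimum size=18pt,inner sep=0pt},>=stealth',thick]
\begin{scope}
\node at (-2.2,1.5) {$\G$:};
\node[v] (d1) at (-1.4,1.5) {$d_1$}; \node[v] (d2) at (1.4,1.5) {$d_2$};
\node[v] (x) at (0,0.55) {$x$};
\node[v] (c1) at (-1.4,-0.4) {$c_1$}; \node[v] (c2) at (1.4,-0.4) {$c_2$};
\node[v] (y) at (0,-1.4) {$y$};
\foreach \s/\t in {x/d1,x/d2,x/c1,x/c2,d1/d2,d1/c1,d2/c2,c1/y,c2/y} \draw[->] (\s)--(\t);
\draw[<->] (c1)--(c2);
\end{scope}
\begin{scope}[xshift=6.5cm]
\node at (-2.2,1.5) {$\cP$:};
\node[v] (d1) at (-1.4,1.5) {$d_1$}; \node[v] (d2) at (1.4,1.5) {$d_2$};
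\node[v] (x) at (0,0.55) {$x$};
\node[v] (c1) at (-1.4,-0.4) {$c_1$}; \node[v] (c2) at (1.4,-0.4) {$c_2$};
\node[v] (y) at (0,-1.4) {$y$};
\foreach \s/\t in {x/d1,x/d2,d1/d2} \draw[o-o] (\s)--(\t);
\foreach \s/\t in {x/c1,x/c2,d1/c1,d2/c2} \draw[o->] (\s)--(\t);
\draw[->] (c1)--(y); \draw[->] (c2)--(y); \draw[<->] (c1)--(c2);
\end{scope}
\end{tikzpicture}
\caption{A DMAG $\G$ and its DPAG $\cP$. Node $x$ causes $y$ in every equivalent graph, but Zhang's criterion does not detect this.\label{fig}}
\end{figure}

\begin{proposition}
Zhang's conjecture is false.
\end{proposition}
\begin{proof}
Let $\G$ have the edges $x\to d_i$, $x\to c_i$, $d_i\to c_i$ and $c_i\to y$ for $i=1,2$, together with $d_1\to d_2$ and $c_1\oto c_2$ (Figure~\ref{fig}). The set $\{x,d_2\}$ separates $d_1$ from $c_2$, the set $\{x,d_1\}$ separates $d_2$ from $c_1$, and $\{c_1,c_2\}$ separates $y$ from $x,d_1,d_2$.

In the numbering of \citet{Zhang2008}, rule $\mathcal R0$ orients $d_i\cto c_i$ and $c_1\oto c_2$, rule $\mathcal R1$ orients $c_i\to y$, and rule $\mathcal R3$ orients $x\cto c_i$. No further rule applies. Thus no directed path starts at $x$. On an uncovered path from $x$, the third node must be $y$, the only node not adjacent to $x$. The second node is then $c_1$ or $c_2$, and these two are adjacent. So the criterion is not met.

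However, $\hull(\{y\})$ contains $c_1,c_2$ by (C1). It contains $d_1,d_2$ because $c_1,d_1,d_2,c_2$ is straight, and it contains $x$ because $c_1,x,d_2$ is straight.
\end{proof}

The edge $d_1\ctc d_2$, whose ends have incomparable neighborhoods in $\{c_1,c_2\}$, is the kind of configuration that the ``bridged'' condition of \citet{Wang2022} excludes. Lemma~\ref{lem:orient} plays a similar role to that condition, for a set of nodes instead of a single node.

\section{HARDNESS UNDER $d$-FAITHFULNESS}\label{sec:hard}

Under $d$-separation, the dependences created by a feedback component must be covered by cliques, and each node supplies at most one clique. Whether a further node can join the component depends on whether a clique can be spared. Related covering problems make it NP-complete to recognize the moral graphs of acyclic DGs \citep{Verma1993}. Here we need hardness although one explanation is already known.

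\begin{theorem}\label{thm:hard}
Given a DMG $\G$ and two nodes joined by an edge, consider the problem of deciding whether the first is an identifiable non-cause of the second for $I=\IM_d(\G)$. In the $d$-setting, this problem is coNP-hard in each of the following cases:
\begin{compactenum}[\rm(a)]
\item $\G$ is a DG with only one non-trivial SCC, which has five nodes;
\item $\G$ is a DMG of bounded degree whose SCCs have at most eight nodes;
\item $\G$ is a DG of bounded degree.
\end{compactenum}
Cases {\rm(a)} and {\rm(b)} are also coNP-hard in the mixed setting. In case {\rm(c)}, deciding identifiable causes is coNP-hard as well. The claims for {\rm(a)} and {\rm(c)} hold whether or not causal sufficiency is assumed. In the $d$-setting under causal sufficiency, they are coNP-completeness results.
\end{theorem}

Membership in coNP holds because $d$-Markov equivalence of DGs can be tested in polynomial time \citep{Richardson1996b}. The rest of this section gives the three reductions. Two of them use the following form of satisfiability.

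\begin{lemma}\label{lem:sat}
Satisfiability is NP-hard for CNF formulas in which each clause has at most four literals, all on distinct variables; each variable occurs in at most three clauses; two clauses share at most one variable; and the all-true assignment satisfies every clause except one unit clause $c_1$.
\end{lemma}
\begin{proof}
Given a 3-CNF formula, add a new variable $z$ to each clause, and add the clause $c_1=(\neg z)$. Following \citet{Tovey1984}, replace the occurrences of each variable $v$ by distinct copies $v_1,\dots,v_t$, with unused copies added so that $t\ge3$. Then add the clauses $(\neg v_i\vee v_{i+1})$, with indices modulo $t$. These steps preserve satisfiability and give the stated properties.
\end{proof}

\subsection{HOST GRAPHS}

\begin{definition}
A \emph{host graph} is a DMG with the following nodes and no edges other than those described.
\begin{compactitem}
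\item A set $T$ of \emph{sources} and \emph{ties}. Each tie has two sources as its parents, and different ties have different pairs of parents.
\item Disjoint \emph{sites} $Z_1,\dots,Z_m$. Within a site, every ordered pair of distinct nodes is a directed edge. Nodes of a site may have parents in $T$ and bidirected edges to other sites. Each site $Z_u$ has at least two sources as outside parents, one of which, $r_u$, has only one child.
\item A node $e$ whose parents are the nodes of $Z_1$.
\end{compactitem}
\end{definition}

The question will be whether $e$ can be a cause of $Z_1$. The next two lemmas give a sufficient and a necessary condition.

\begin{lemma}\label{lem:free}
If a node $z\in Z_1$ of a host graph has no parent in $T$ and no bidirected edge, then adding $e\to z$ does not change $\IM_d$.
\end{lemma}
\begin{proof}
The bag of $z$ becomes $Z_1\cup\{e\}$, which is already the bag of $e$. The only ancestor sets that change are those that contain $Z_1$ but not $e$. They gain $e$, and their moral graphs undergo a clique extension. Now apply (F1).
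\end{proof}

\begin{lemma}\label{lem:cover}
Let $\G$ be a host graph. Suppose that a DMG $\G'$ explains $\IM_d(\G)$ in the mixed setting and that $e$ has a child in $\G'$. Then there are collections $\cB_1,\dots,\cB_m$ of cliques of $U_\G(V)$, with each member of $\cB_u$ meeting $Z_u$, such that
\begin{compactenum}[\rm(i)]
\item $|\cB_1|\le|Z_1|-1$, and $|\cB_u|\le|Z_u|$ for all $u$;
\item each outside parent of $Z_u$ in $\G$ lies in a member of $\cB_u$;
\item $\cB_u\cap\cB_v\ne\emptyset$ whenever a bidirected edge of $\G$ joins $Z_u$ and $Z_v$.
\end{compactenum}
\end{lemma}
\begin{proof}
Put $B_1=Z_1\cup\{e\}$ and $B_u=Z_u$ for $u>1$. Let $\dep(v)$ consist of $v$ and the nodes connected to it given the empty set. These sets are the same in $\G$ and $\G'$, since the two separation criteria agree given the empty set. If $v\in\an_{\G'}(w)$, then $\dep(v)\subseteq\dep(w)$.

For $v\in B_u$, the set $\dep(v)$ contains $r_u$ and another source, and no node outside $B_u$ has this property. Hence each $B_u$ is closed under descendants in $\G'$, and $T$ is ancestral in $\G'$. Different nodes of $T$ depend on different sets of sources, so each forms an SCC of $\G'$ by itself.

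Let $\cB_u$ consist of the bags of the districts of $\G'$ that meet $B_u$, omitting the bags that contain $e$. By \eqref{eq:moral} and $\IM_d(\G)\subseteq\IM_d(\G')$, all bags of $\G'$ are cliques of $U_\G(V)$. In particular, the omitted bags lie within $B_1$. They include the bags of the districts of $e$ and of its child, which lies in $Z_1$. This gives (i).

Consider a path in $\G'$ that is $\sigma$-open given all nodes of $T$ other than its ends. Its colliders lie in $T$, and its interior nodes in $T$ are colliders. So once the path arrives with an arrowhead at a node outside $T$, it continues as a directed path and stays in one set $B_u$.

For (ii), let $p\to z$ in $\G$ with $p\in T$ and $z\in Z_u$. Since $\IM_\sigma(\G')\subseteq\IM_d(\G)$, there is such a path from $p$ to $z$. It arrives with an arrowhead at its first node $z'$ outside $T$, so $z'\in B_u$. All nodes between $p$ and $z'$ are colliders. Hence $p$ lies in the bag of the district of $z'$, and this bag is not omitted.

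For (iii), there is likewise such a path from a node $z\in Z_u$ to a node of $Z_v$. Let $z\leftarrow\dots\leftarrow z'$ be its longest initial segment of this form. The segment avoids $T$, so $z'\in B_u$. The next edge is bidirected, since otherwise the path would stay in $B_u$. After zero or more colliders in $T$, the path arrives by a bidirected edge at a node outside $T$, which must lie in $B_v$. Thus one district meets both $B_u$ and $B_v$, and its bag is not omitted.
\end{proof}

\subsection{SMALL FEEDBACK COMPONENTS}

\begin{proof}[Proof of Theorem~\ref{thm:hard}(a)]
Deciding 3-colorability is NP-hard for connected graphs $H\ne K_5$ of maximum degree four \citep{Garey1976}. Such graphs can be properly 4-colored in polynomial time \citep{Lovasz1975}.

Given a proper coloring $\kappa$ with colors in $\{1,2,3,4\}$, define a host graph $\G_\kappa$ with the single site $Z_1=\{z_0,\dots,z_4\}$. The sources are $r_1$ and the vertices of $H$. There is a tie for each pair of non-adjacent vertices of $H$. The node $r_1$ and all ties are parents of $z_0$. The vertices of color $i$ are parents of $z_i$.

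Neither the ancestral sets nor their moral graphs depend on $\kappa$. Indeed, an ancestral set that meets $Z_1$ contains $T\cup Z_1$. In its moral graph, all of $Z_1$ is joined to all of $T$, and vertices of equal color are already joined through their tie. So all graphs $\G_\kappa$ have the same $d$-separations. Let $\G$ be the one built from the available 4-coloring.

If $\kappa$ is a 3-coloring, then $z_4$ has no outside parent in $\G_\kappa$. Lemma~\ref{lem:free} gives a DG with the same $d$-separations as $\G$ in which $e$ is an ancestor of $z_0$.

Conversely, suppose that $e$ is an ancestor of $z_0$ in some DMG that explains $\IM_d(\G)$ in the mixed setting. By Lemma~\ref{lem:cover}, four cliques of $U_\G(V)$ cover $T$. A clique containing $r_1$ contains no vertex of $H$. Hence three cliques cover the vertices of $H$, and each meets them in an independent set of $H$.

Thus, in all the settings claimed, $e$ is an identifiable non-cause of $z_0$ if and only if $H$ is not 3-colorable.
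\end{proof}

This construction uses nodes of large degree. With latent confounders, the covering problem can instead be spread over many small sites.

\begin{proof}[Proof of Theorem~\ref{thm:hard}(b)]
Take a formula as in Lemma~\ref{lem:sat}. There is a site for each variable and each clause, and $Z_1$ is the site of $c_1$. A variable and a clause in which it occurs form a \emph{link}.

Besides the nodes $r_u$, there are two sources $p_{uv}$ and $p_{vu}$ for each link $\{u,v\}$. We call $p_{uv}$ an \emph{item} of $u$. Two items $p_{vc},p_{vc'}$ of a variable $v$ have a tie if $v$ has the same sign in $c$ and $c'$. The site $Z_u$ consists of:
\begin{compactitem}
\item an \emph{anchor}, whose outside parents are $r_u$, the ties between items of $u$, and $p_{vu}$ for each link $\{u,v\}$;
\item a \emph{port} for each link $\{u,v\}$, joined by a bidirected edge to the corresponding port in $Z_v$;
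\item \emph{free nodes}: one if $u$ is a variable or $u=c_1$, and $|c|-1$ if $u$ is any other clause $c$.
\end{compactitem}

Let $\alpha$ be an assignment that satisfies all clauses except possibly $c_1$. We complete the host graph $\G_\alpha$ by treating each link between a variable $v$ and a clause $c$ as follows.
\begin{compactitem}
\item If the literal of $v$ in $c$ is true, then $p_{cv}$ is a parent of the link's port in $Z_c$, and $p_{vc}$ is a parent of the free node of $Z_v$.
\item Otherwise, $p_{vc}$ is a parent of the link's port in $Z_v$, and $p_{cv}$ is the only outside parent of a free node of $Z_c$.
\end{compactitem}
There are enough free nodes for this. Sites have at most eight nodes, and degrees are bounded by an absolute constant.

Again, the ancestral sets and their moral graphs do not depend on $\alpha$. Both items of a link are always outside parents of both sites, so each is joined to all nodes of whichever of these sites are present. The bag of a pair of ports contains exactly one item. The items that share the free node of $Z_v$ are already joined through ties that are ancestors of $Z_v$. Let $\G$ be the graph for the all-true assignment.

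If $\alpha$ satisfies the formula, then the free node of $Z_1$ has no outside parent in $\G_\alpha$. By Lemma~\ref{lem:free}, $e$ is an ancestor of $Z_1$ in a DMG with the same $d$-separations as $\G$.

Conversely, suppose that $e$ has a child in some explanation in the mixed setting, and take the collections of Lemma~\ref{lem:cover}. For each site, choose a member of $\cB_u$ that contains $r_u$. For each link, choose a \emph{link clique} in $\cB_u\cap\cB_v$. The members chosen from $\cB_u$ are distinct, because in $U_\G(V)$ the node $r_u$ is joined to no other site, and two sites linked to $u$ are not joined to each other. This leaves at most one further clique for each variable, and at most $|c|-1$ for each clause $c$, including $c_1$.

The clique containing $r_u$ contains no item of $u$. The clique of the link $\{u,v\}$ contains no items other than $p_{uv}$ and $p_{vu}$. It does not contain both, since they are not joined in $U_\G(V)$.

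No two of the $|c|$ items of a clause $c$ are joined, so one of them, say $p_{cv}$, lies in its link clique. Then $p_{vc}$ must lie in the one further clique of the variable $v$. All items of $v$ in that clique correspond to the same sign. Setting each variable according to this sign satisfies every clause.
\end{proof}

\subsection{SPARSE GRAPHS WITHOUT CONFOUNDERS}

\begin{proof}[Proof of Theorem~\ref{thm:hard}(c)]
Take a formula as in Lemma~\ref{lem:sat}. Introduce nodes $r,r',g,h,e$, nodes $p_c,q_c$ for each clause, and nodes $o_v,o'_v$ for each variable. For a literal $\ell$ of the variable $v$, put
\[
C_\ell=\{o_v,o'_v\}\cup\{p_c,q_c:\ell\in c\}.
\]
The \emph{auxiliary pairs} are $\{g,h\}$, $\{g,p_{c_1}\}$, $\{g,q_{c_1}\}$, and all pairs within some $C_\ell$ that are not of the form $\{o_v,o'_v\}$ or $\{p_c,q_c\}$. Introduce nodes $s_f,s'_f$ for each auxiliary pair $f$.

Arrange all the pieces $p_c$, $q_c$, $o_v\to o'_v$ and $s_f\to s'_f$ along one directed cycle, with two new spacer nodes between consecutive pieces. Let $K$ be the node set of this cycle. Make both nodes of $f$ parents of $s'_f$. Make $r,r',g$ parents of $h$, and make $g,h$ parents of $e$. Finally, given an assignment, enlarge the family of each $o'_v$ to $C_\ell$, where $\ell$ is the true literal of $v$.

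The graph $\G$ uses the all-true assignment and has the further edges $p_{c_1}\to g$ and $q_{c_1}\to g$. Its degree is bounded. Its moral graph $U=U_\G(V)$ is the union of the cycle and the cliques
\[
C_\ell,\qquad f\cup\{s_f,s'_f\},\qquad\{r,r',g,h\},\qquad\{g,h,e\}.
\]
The set $K\cup\{g,h\}$ is an SCC, and adding $e$ is a clique extension. By (F1), $r$ and $r'$ are separated by the empty set, and every statement that involves any other node is decided by separation in $U$.

\emph{Satisfiable case.} Use a satisfying assignment, and add $e\to g$ in place of the two further edges of $\G$. The moral graph is again $U$. The non-trivial SCCs are now $\{g,h,e\}$ and $K$. Adding $K$ to the moral graph of the ancestral set $\{r,r',g,h,e\}$ is a clique extension along $\{g,h\}$. So this DG has the same $d$-separations as $\G$. In it, $e$ is an ancestor of $g$ and $p_{c_1}$ is not.

\emph{Unsatisfiable case.} Let $\G'$ be any DMG with $\IM_d(\G')=\IM_d(\G)$. Its moral graph is $U$ by \eqref{eq:moral}. The set $R=\{r,r'\}$ is ancestral in $\G'$, because $r$ and $r'$ are marginally separated while every other node is marginally connected to both. Consider the districts of $\G'$ that meet $V\setminus R$. There are at most $|K|+3$ of them, and their bags are cliques that cover all edges of $U$ not contained in $R$.

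We list the cliques of $U$ that contain an edge of the cycle. An edge at a spacer lies in no triangle. A clique containing $s_f,s'_f$ lies in $f\cup\{s_f,s'_f\}$. A clique containing $o_v,o'_v$ lies in $C_v$ or in $C_{\neg v}$, because two clauses share at most one variable. In particular, no clique contains two edges of the cycle. Also, a clique containing $r$ or $e$ is disjoint from $K$, and no clique contains both $r$ and $e$.

Choose a bag for each edge of the cycle, a bag containing $\{r,h\}$, and a bag containing $e$. These $|K|+2$ bags are distinct. If they covered every pair $\{p_c,q_c\}$, the bags chosen for the pairs $\{o_v,o'_v\}$ would define a satisfying assignment. So there is exactly one more bag, and it meets $K$. Consequently, each of the districts considered has exactly one node outside $R$, and $e$ lies in only one of their bags. Hence $e$ has no child in $\G'$.

Let $A=\an_{\G'}(g)\cup R$, so that $e\notin A$. The districts of the nodes in $A\setminus R$ give $|A\setminus R|$ different bags inside $A$. Suppose that $K\not\subseteq A$. Then at most $|A\cap K|$ bags inside $A$ meet $K$. This is trivial if $A\cap K$ is empty, and otherwise $A$ contains at most $|A\cap K|-1$ edges of the cycle. The only other bag that can lie inside $A$ is the one containing $\{r,h\}$, and this requires $h\in A$. Since $g\in A$, the total is at most $|A\setminus R|-1$, a contradiction. Hence $p_{c_1}\in\an_{\G'}(g)$.

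Thus $e$ is an identifiable non-cause of $g$ exactly when the formula is unsatisfiable. The same is true of $p_{c_1}$ being an identifiable cause of $g$.
\end{proof}

\begin{corollary}\label{cor:nogo}
Unless $\mathrm P=\mathrm{NP}$, no algorithm that has access to an independence oracle and runs in polynomial time is sound and arrowhead complete in the $d$-setting or in the mixed setting, even on graphs of bounded degree. In the $d$-setting, this remains true under causal sufficiency, and it also holds for tail completeness.
\end{corollary}
\begin{proof}
The oracle for $\IM_d(\G)$ can be simulated from $\G$ in polynomial time.
\end{proof}

In the $\sigma$-setting, by contrast, FCI+ \citep{CMH2013} is sound and complete, and takes polynomial time when the DPAG has bounded degree.

\section{A COMPLETE ALGORITHM UNDER CAUSAL SUFFICIENCY}\label{sec:algo}

In this section, $I=\IM_d(\G)$ for a DG $\G$, and the explanations are the DGs $\G'$ with $\IM_d(\G')=I$. We split $V$ into blocks whose incoming edges can be chosen independently. The blocks play the role that the chain components of an essential graph play in the acyclic case \citep{AMP1997}.

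\subsection{BLOCKS}

Let $a\ne b$ and $w$ be nodes. If some superset of $\{w\}\setminus\{a,b\}$ separates $a$ from $b$ in $I$, fix an inclusion-minimal such set $Z$. Define
\[
N_{abw}=\{c\notin Z\cup\{a,b\}: c\text{ is connected to both $a$ and $b$ given }Z\}.
\]
Separating sets that are forced to contain a given node are also used in CCD \citep{Richardson1996a}.

\begin{lemma}\label{lem:N}
Let $\G'$ be an explanation and $A=\an_{\G'}(\{a,b,w\})$. Then $N_{abw}$ is defined if and only if $a,b$ are not joined in $U_{\G'}(A)$. In that case, it is disjoint from $A$, is closed under descendants, and contains every SCC outside $A$ that has both $a$ and $b$ as outside parents.
\end{lemma}
\begin{proof}
By (F1), if $Z$ separates $a$ from $b$, then so does $Z\cap A$. Hence a minimal $Z$ lies in $A$ and separates $a$ from $b$ in $U_{\G'}(A)$. Together with \eqref{eq:moral}, this proves the first claim.

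A node of $A$ that is connected to both $a$ and $b$ given $Z$ would yield a path between them in $U_{\G'}(A)$ that avoids $Z$. So $N_{abw}\cap A=\emptyset$. A directed path that starts outside $A$ avoids $Z\cup\{a,b\}$, so it can be appended to an open walk. This gives the remaining claims.
\end{proof}

Write $u\preceq v$ if every set $N_{abw}$ that contains $u$ also contains $v$. This preorder contains the ancestor relation of every explanation. Call two nodes \emph{inseparable} if no set separates them in $I$. In any explanation, such nodes lie in the family of an ancestor of one of them. So one is an ancestor of the other, and they are comparable under $\preceq$.

\begin{definition}
Join inseparable nodes $u,v$ by a line if $u\preceq v\preceq u$, and by an arrow $u\Rightarrow v$ if only $u\preceq v$. The \emph{blocks} are the connected components of the lines. For a block $K$, let $\pa(K)$ be the set of nodes with an arrow into $K$. Let $\overline K$ be the union of $K$ and all blocks from which $K$ can be reached along arrows between blocks.
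\end{definition}

The arrows between blocks form no directed cycle. In every explanation, the parents of a node of $K$ lie in $K\cup\pa(K)$. Hence every union $B$ of sets $\overline K$ is ancestral in every explanation. By \eqref{eq:moral}, its moral graph depends only on $I$, and we denote it by $U(B)$.

Let $\Gamma_K$ be the subgraph of $U(\overline K)$ induced on $K\cup\pa(K)$. It joins all inseparable pairs in that set. Call an edge of $\Gamma_K$ \emph{new} if it is not an edge of $U(\overline K\setminus K)$. In particular, all edges that meet $K$ are new.

\subsection{MARKOV EQUIVALENCE CLASSES}

\begin{theorem}\label{thm:product}
A DG $\G'$ explains $I$ if and only if the following hold for every block $K$:
\begin{compactitem}
\item[\rm(B1)] for each $v\in K$, the set $\fam_{\G'}(v)$ is a clique of $\Gamma_K$;
\item[\rm(B2)] for each new edge $\{a,b\}$ of $\Gamma_K$ and each $w\in K$, some $v\in K\cap\an_{\G'}(\{a,b,w\})$ has $\{a,b\}\subseteq\fam_{\G'}(v)$;
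\item[\rm(B3)] if an SCC $C\subseteq K$ of $\G'$ has an outside parent in $K$, then its outside parents form a clique of $\Gamma_K$.
\end{compactitem}
In that case, $K$ contains exactly one SCC without outside parents in $K$, called its \emph{root}, and every node of $\pa(K)$ is an outside parent of the root.
\end{theorem}
\begin{proof}
\emph{Necessity.} Condition (B1) is immediate. A new edge $\{a,b\}$ lies in the family of some $v\in K$ and of no node in $\overline K\setminus K$. If (B2) fails for $w$, then $a,b$ are not joined in the moral graph of $\an_{\G'}(\{a,b,w\})$, and $v$ is a common child of $a$ and $b$ outside that set. By Lemma~\ref{lem:N}, $N_{abw}$ contains $v$ but not $w$. This is impossible for two nodes of one block.

For (B3), let $a,b,w$ be outside parents of $C$ with $a\neq b$ and $w\in K$. If $a,b$ were not joined in $\Gamma_K$, then $N_{abw}$ would contain $C$ but not $w$, which is again impossible.

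\emph{Roots.} Assume (B1)--(B3) for all blocks. By (B1), edges of $\G'$ between blocks follow the acyclic order of the blocks. By (B2), of two nodes of $K$ that are joined in $\Gamma_K$, one is an ancestor of the other. By (B3), this applies to any two outside parents in $K$ of an SCC in $K$. Induction along a topological order of the SCCs shows that each node of $K$ descends from exactly one root in $K$. Nodes joined by a line descend from the same root, so the root is unique.

Let $p\in\pa(K)$. By (B2), $p$ is a parent of a node of $K$. Take an earliest SCC $C\subseteq K$ that has $p$ as an outside parent. If $C$ had an outside parent $u\in K$, then $\{p,u\}$ would be a new edge by (B3). By (B2), $p$ would then be a parent of an ancestor of $u$ in $K$, contrary to the choice of $C$. So $C$ is the root.

\emph{Sufficiency.} Let $A$ be ancestral in $\G'$, and let $B$ be the union of the sets $\overline K$ over all blocks that meet $A$. By the previous step, $A$ contains the root of every block in $B$.

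We claim that $U_{\G'}(A)$ is the subgraph of $U(B)$ induced on $A$. One inclusion follows from (B1). For the other, let $\{a,b\}\subseteq A$ be an edge of $U(B)=U_\G(B)$. Take an earliest block $K\subseteq B$ with a node whose family in $\G$ contains $a$ and $b$. Then $\{a,b\}$ is a new edge of $\Gamma_K$. Condition (B2), with $w$ in the root of $K$, shows that it is an edge of $U_{\G'}(A)$.

Now add the SCCs of $\G'$ in $B\setminus A$ to $A$ in topological order. The claim applies to each intermediate set. None of the added SCCs is a root, so each step is a clique extension by (B3). Therefore $U_{\G'}(A)$ and $U(B)$ have the same separations among the nodes of $A$.

By (F1), $Z$ thus $d$-separates $a$ from $b$ in $\G'$ if and only if it separates them in $U(B)$, where $B$ is the union of the sets $\overline K$ over the blocks that meet $\{a,b\}\cup Z$. This description does not depend on $\G'$. It applies to $\G$ as well, so $\IM_d(\G')=I$.
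\end{proof}

Given (B1), the conditions for $K$ involve only the edges into nodes of $K$. In words: the $d$-Markov equivalence class is a Cartesian product with one factor for each block.

\subsection{SOUNDNESS AND COMPLETENESS}

\begin{theorem}\label{thm:fpt}
Let $\G$ be a DG with maximum degree at most $\Delta$ whose SCCs have at most $k$ nodes. Given an oracle for $I=\IM_d(\G)$, all identifiable causes and non-causes of all nodes, in the $d$-setting under causal sufficiency, can be computed in time $f(k,\Delta)\,n^{O(1)}$ for some function $f$. The same holds for the edges that are present in every explanation, and for those present in none.
\end{theorem}

The bounds $k$ and $\Delta$ concern only the true graph. The competing explanations are not restricted.

\begin{proof}
\emph{Computing the blocks.} Compute $U(V)$ from \eqref{eq:moral}. Each node has at most $\Delta^2$ neighbors in this graph. If $N_{abw}$ is defined, then the neighbors of $a$ in $U_\G(\an_\G(\{a,b,w\}))$, together with $\{w\}\setminus\{a,b\}$, separate $a$ from $b$. So a minimal set $Z$ can be found, or shown not to exist, with $2^{\Delta^2}$ queries. Taking $w=a$ decides inseparability. The sets $N_{abw}$, the blocks, the graphs $\Gamma_K$ and their new edges then require polynomially many further queries.

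\emph{Bounding the treewidth.} Apply Theorem~\ref{thm:product} to $\G$. An SCC together with its outside parents has at most $k(\Delta+1)$ nodes. Build $\Gamma_K$ by starting from the root and $\pa(K)$ and adding the other SCCs in topological order. By (B2), the earlier neighbors of an added SCC are among its outside parents. These form a clique by (B3), so they lie in one part of any tree decomposition of the graph built so far. Hence $\Gamma_K$ has treewidth less than $k(\Delta+1)$.

\emph{Reducing to one block.} Let $x$ lie in block $K$ and $y$ in block $K'$. If $K=K'$, put $Y=\{y\}$. Otherwise, let $Y$ consist of the nodes of $K$ that belong to $\pa(K'')$ for some block $K''\subseteq\overline{K'}$. In every explanation, each node of $\pa(K'')$ is an ancestor of all of $K''$. Hence $x$ is an ancestor of $y$ if and only if there is a directed path from $x$ to $Y$ within $K$.

\emph{Solving one block.} By the product structure, it remains to decide whether some choice of edges into $K$ satisfies (B1)--(B3) and has, or lacks, such a path. A choice is a set of oriented edges of $\Gamma_K$. The conditions involve only adjacency, reachability, and labels for $K$, $x$, $Y$ and the new edges. They can therefore be expressed by a fixed sentence of monadic second-order logic, and (F7) applies. The presence or absence of a given edge is handled in the same way.
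\end{proof}

Parts (a), (b) and (c) of Theorem~\ref{thm:hard} show, respectively, that the bound on the degree, causal sufficiency, and the bound on the SCCs are each needed for a polynomial running time, unless $\mathrm P=\mathrm{NP}$.

\section{DISCUSSION AND CONCLUSION}

The choice of faithfulness assumption decides whether complete causal discovery with feedback is tractable. Under $\sigma$-faithfulness, every identifiable ancestral relation can be obtained by inexpensive post-processing of the output of FCI. We record the consequence for estimation.

\begin{corollary}
Consider i.i.d.\ data from a simple, $\sigma$-faithful SCM, and let $\hat\cP$ be the output of FCI with consistent conditional independence tests. With probability tending to one, the hull in $\hat\cP$ of every set $Y$ consists of exactly the identifiable causes of $Y$.
\end{corollary}
\begin{proof}
There are finitely many tests, so $\hat\cP=\cP$ with probability tending to one. Apply Corollary~\ref{cor:hull}.
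\end{proof}

Under $d$-faithfulness, the incompleteness of CCD and its successors cannot be repaired by adding orientation rules that run in polynomial time, unless $\mathrm P=\mathrm{NP}$. The alternative explanations in our reductions have exactly the same $d$-separations as the given graph. So the difficulty is already present for faithful linear Gaussian models.

Our completeness statements are relative to conditional independences, and other properties of a distribution can identify more. The function $f$ in Theorem~\ref{thm:fpt} comes from a general theorem and is large, although small blocks can simply be enumerated. We do not know whether Theorem~\ref{thm:fpt} has an analogue in the mixed setting. We have also not treated selection bias, for which the $\sigma$-MAGs of \citet{Yao2025} would be a natural starting point.

\appendix
\section{DEFINITIONS AND RESULTS FROM THE LITERATURE}\label{app}

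\subsection{SEPARATION}

A path or walk between two nodes outside $Z$ is \emph{$d$-open} given $Z$ if its colliders lie in $\an(Z)$ and its non-colliders lie outside $Z$. For it to be \emph{$\sigma$-open}, a non-collider may also lie in $Z$, provided that its outgoing edges on the path stay within its SCC. Two nodes are \emph{separated} by $Z$ if no path (equivalently, no walk) between them is open, and \emph{connected} otherwise. Sets are separated if all pairs of their elements are.

\begin{compactitem}
\item[(F1)] In a DMG $\G$, the set $Z$ $d$-separates $a$ from $b$ if and only if it separates them in $U_\G(\an_\G(\{a,b\}\cup Z))$ \citep{Spirtes1995,Koster1999}.
\end{compactitem}

\subsection{ANCESTRAL GRAPHS AND FCI}

A DMAG is a DMG without directed cycles in which no bidirected edge joins a node to one of its ancestors, and in which any two non-adjacent nodes are separated by some set. The edges of a DPAG have the forms $\to$, $\oto$, $\cto$ and $\ctc$, and an asterisk stands for an arbitrary mark.

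A path is \emph{uncovered} if nodes at distance two along it are non-adjacent. It is \emph{possibly directed} if no edge has an arrowhead at its earlier node. A path $w,v_1,\dots,v_k,u,a$ with $k\ge1$ is \emph{discriminating for $u$} if $w$ is not adjacent to $a$, and each $v_i$ is a collider on the path and a parent of $a$.

\begin{compactitem}
\item[(F2)] For every DMG $\G$ there is a DMAG $\M$ with $\IM_d(\M)=\IM_\sigma(\G)$ and $\an_\M(v)\subseteq\an_\G(v)$ for all $v$. One takes the DMAG induced by an acyclification \citep[Propositions 2 and 3]{MC2020}; see also \citet{RS2002}.
\item[(F3)] Every member has the adjacencies and the non-circle marks of $\cP$. An unshielded triple is a collider in a member if and only if it is one in $\cP$. If a path ending with $u,a$ is discriminating for $u$ in $\cP$, then the mark at $u$ on the last edge is not a circle \citep[soundness and rules $\mathcal R0$, $\mathcal R4$]{Zhang2008}.
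\item[(F4)] If $a\sto b\cts c$ in $\cP$ for distinct $a,b,c$, then $a\sto c$. If moreover $a\to b$, then the edge between $a$ and $c$ is not bidirected \citep[Lemma A.1]{Zhang2008}.
\item[(F5)] The circle edges of $\cP$ form a chordal graph. Orienting them without directed cycles or unshielded colliders among them, and replacing each $\cto$ by $\to$, yields a member \citep[Lemmas 4.3.6 and 4.3.7]{Zhang2006}.
\item[(F6)] Replacing $d\to a$ by $d\oto a$ in a DMAG yields a Markov equivalent DMAG if: there is no other directed path from $d$ to $a$; $w\to d$ implies $w\to a$, and $w\oto d$ implies $w\to a$ or $w\oto a$; and no discriminating path for $d$ ends with $d,a$ \citep[Lemma 1]{ZS2005}.
\end{compactitem}

\subsection{BOUNDED TREEWIDTH}

\begin{compactitem}
\item[(F7)] A fixed sentence of monadic second-order logic, with quantification over sets of nodes and sets of (oriented) edges, can be decided on labeled graphs with $n$ nodes and treewidth $t$ in time $g(t)\,n$ for some function $g$ \citep{Courcelle1990,Bodlaender1996}.
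\end{compactitem}

\end{document}
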